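\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dsmall}[1]{d_{\textnormal{small},#1}}
\newcommand{\dbig}[1]{d_{\textnormal{big},#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Expanders of Large Genus by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoffman, Mart\'in, and White on expanders of arbitrarily large genus, on which their counterexamples to Ilmanen's genus-reduction conjecture are based. We compute the relevant mapping degree exactly, by inclusion--exclusion. The only minimal surfaces that have to be identified are totally geodesic. The proof gives genus $m-1$ for every odd multiple $m$ of the symmetry parameter $k$.
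\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ilmanen~\cite{ilmanen} conjectured in 1995 that a surface moving by mean curvature in $\RR^3$ loses genus at every singularity other than a neckpinch or a shrinking sphere. Hoffman, Mart\'in, and White~\cite{hmw} recently gave counterexamples. In their flows, a shrinker collapses to a cone $C$ at time $0$, and the flow continues as $t^{1/2}E$. Here $E$ is an {\bf expander}, that is, a surface with mean curvature vector $H=\frac12p^\perp$, and $E$ is asymptotic to $C$. Suitable shrinkers were already known~\cite{hmw-shrinkers,sz-shrinkers}. The main theorem of~\cite{hmw} supplies the expanders.

In this paper we give a simpler proof of that theorem, in a slightly stronger form. Let $(r,\theta,z)$ be cylindrical coordinates, let $Z$ be the $z$-axis, and let $G_k$ be the group of order $4k$ defined in Section~\ref{prelim}.

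\begin{theorem}\label{intro-theorem}
For some $\eps>0$, the following holds for every $k\ge2$. Let $C$ be a $G_k$-invariant cone in $\{|z|\le\eps r\}$ that meets $\{z=0\}$ in $k$ lines, and whose link consists of three disjoint smooth simple closed curves, each winding once around $Z$. If $m$ is an odd multiple of $k$, then $C$ is the asymptotic cone of at least four non-congruent $G_k$-invariant expanders of genus $m-1$.
\end{theorem}

In~\cite{hmw}, the ratio $m/k$ is a power of an odd prime. The full statement, which includes compact expanders and the case $k=1$, is Theorem~\ref{main-theorem}.

We keep the framework of~\cite{hmw}. Expanders bounded by three curves in a sphere are sorted into big and small ones, and into two types. Each of the four classes has a mapping degree, and the degrees of the big and small classes cancel. The difficulty is to show that the degree of a small class is not zero.

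In~\cite{hmw}, the boundary is deformed to three nearby circles. A $G_m$-invariant solution is constructed by solving a Plateau problem. It is shown to be unique and nondegenerate by classifying its blowups, with the help of the Weierstrass representation. The other solutions are then discarded by counting modulo a prime. (That last step, as sketched in the May 2026 version of~\cite{hmw}, groups the $G_k$-invariant surfaces into $G_m$-orbits. It seems to need further justification, because $G_k$ is not normal in $G_m$ when $m>k$.)

We use none of those steps. Instead, we flatten the ball to a thin ellipsoid, and we make the upper and lower boundary curves wavy. Seen from above, they cross many times and enclose a ring of lens-shaped regions. The proof then has three parts.
\begin{enumerate}
\item If there are many lenses compared with the genus, then every small surface has a hole over some lens. This follows from the Poincar\'e--Hopf theorem.
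\item The surfaces with holes over a prescribed set of lenses can be confined to a thin neighborhood of a disk and an annulus joined by segments. There we can deform the metric to a product, for which the maximum principle leaves exactly one surface.
\item Inclusion--exclusion over the sets of lenses shows that the degree is $(-1)^\ell$, where $m=(2\ell+1)k$.
\end{enumerate}

Comparing counts of minimal surfaces for boundaries that differ near a crossing is an idea of Hoffman and White~\cite{hw}, developed with Traizet in~\cite{htw}. It suggested our approach, although we need no gluing theorem. Part~(1) is in the spirit of Morse--Rad\'o theory~\cite{hmw-morse}. Part~(2) uses the familiar fact that thin tubes are mean convex, as in~\cite{lm}. In passing to complete expanders we follow the rescaling strategy of~\cite{hmw}, which a sharper barrier allows us to shorten. No result of~\cite{hmw} is assumed. Apart from classical facts, we quote White's degree theory, the compactness theorem for embedded minimal surfaces, and Allard's theorems as extended by White.

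The first expanders of positive genus are due to Shao and Zou~\cite{sz-expanders}. Chen~\cite{chen} has used the expanders of~\cite{hmw} to construct closed flows whose genus increases.

Sections~\ref{prelim}--\ref{degree-section} contain the definitions, the main theorem, and the quoted results. Section~\ref{applying} carries out part~(3), and Sections~\ref{hole-section} and~\ref{untwist-section} prove parts~(1) and~(2). Section~\ref{big-section} treats big surfaces, Section~\ref{escape-section} treats complete ones, and Section~\ref{ilmanen-section} returns to Ilmanen's conjecture.

\section{Preliminaries}\label{prelim}

Let $B_R$ be the closed ball of radius $R$ about the origin. Surfaces are smooth and embedded. Geometric quantities refer to the Euclidean metric $\gamma_0$ unless another metric is named.

Let $Q_k$ be the union of the $k$ lines in $\{z=0\}$ on which $\cos k\theta=0$. The group $G_k$ is generated by the half-turns about those lines and by the reflections in the vertical planes on which $\sin k\theta=0$. We call those planes the {\bf mirrors} of $G_k$. If $m$ is an odd multiple of $k$, then $G_k\subset G_m$.

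For $0\le t\le1$, let $h_t=e^{t|p|^2/4}\gamma_0$. A surface $M$ is $h_t$-minimal if and only if $H=\frac t2p^\perp$. Thus the expanders are the $h_1$-minimal surfaces. If $M$ is $h_t$-minimal and $f$ is a function on $\RR^3$, then
\begin{equation}\label{drift}
 \Ll f:=\Delta_Mf+\tfrac t2\,p\cdot\nabla_Mf=\tr_MD^2f+\tfrac t2\,p\cdot Df .
\end{equation}

\begin{lemma}\label{height-lemma}
Let $M$ be a compact $h_t$-minimal surface.
\begin{enumerate}
\item If $|z|\le s$ on $\partial M$, then $|z|\le s$ on $M$.
\item If $t=1$ and $|z|\le\eps r$ on $\partial M$, then $|z|\le\eps(|p|^2+4)^{1/2}$ on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Ll z=tz/2$, the maximum principle gives (1). For (2), let $u=(|p|^2+4)^{1/2}$. Then $\Ll(u^2)=u^2$, so $\Ll u\le u/2$. Hence $w=\pm z-\eps u$ satisfies $\Ll w\ge w/2$ and has no positive interior maximum.
\end{proof}

We use the following form of the theorems of Allard~\cite{allard1,allard2} and White~\cite{white-area}.

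\begin{theorem}\label{flat-theorem}
Let $O\subset\RR^3$ be open, and let $P$ be a plane such that $P\cap O$ is connected. Let $M_i$ be properly embedded surfaces in $O$ whose mean curvatures are uniformly bounded on compact sets. Suppose that all subsequential limits in $O$ of points $p_i\in M_i$ lie in $P$.
\begin{enumerate}
\item Suppose that the $M_i$ have no boundary in $O$, and have bounded area in a neighborhood of some point of $P\cap O$. Then a subsequence converges as varifolds to $P\cap O$ with a constant integer multiplicity $\mu\ge0$. If $\mu=0$, the subsequence eventually misses each compact subset of $O$. If $\mu=1$, it converges locally in $C^1$.
\item Suppose that $O=\RR^3$, that $\partial M_i$ converges smoothly with multiplicity one to a line, and that the limit points lie in a halfplane bounded by that line. Then $M_i$ converges locally in $C^1$, with multiplicity one, to the halfplane.
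\end{enumerate}
\end{theorem}

Indeed, by~\cite[Theorem~2.6 and \S4]{white-area}, the set where the areas blow up is either empty or all of $P\cap O$. So it is empty in both cases. The rest follows from the constancy theorem, monotonicity, and Allard's interior and boundary regularity theorems; see~\cite[\S6]{white-area} for (2). The case $\mu=0$ gives:

\begin{corollary}\label{hole-corollary}
Let $U\subset\RR^2$ be connected and open, let $D\subset U$ be a disk, and let $Y\subset U$ be compact. For all sufficiently small $a$, the following holds. If a properly embedded minimal surface without boundary in $U\times\RR$ lies in $\{|z|\le a\}$ and misses $D\times\RR$, then it misses $Y\times\RR$.
\end{corollary}

\section{Types and Sizes}

The definitions in this section are those of~\cite{hmw}. Fix $k\ge1$ and write $G=G_k$.

All our boundaries will be $G$-invariant unions $\Gamma=\Gamma_+\cup\Gamma_0\cup\Gamma_-$ of three disjoint smooth simple closed curves. Each curve winds once around $Z$ and is invariant under reflection in $\{y=0\}$. Therefore each meets the halfplane $\{y=0,\,x>0\}$ in exactly one point. We call these points $p_+$, $p_0$, $p_-$. On a sphere the curves are labeled from top to bottom, and during deformations they keep their labels.

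A connected $G$-invariant surface $M$ with boundary $\Gamma$ meets $\{y=0\}$ orthogonally, in a compact $1$-manifold.

\begin{definition}
Suppose $M\cap\{y=0\}$ has no closed component. Then $M$ has {\bf type 1} if a component joins $p_0$ to $p_+$, and {\bf type 2} if a component joins $p_0$ to $p_-$. A complete surface has a given type if its intersections with all sufficiently large balls $B_R$ do.
\end{definition}

By transversality, having a given type is an open and closed condition under smooth convergence.

Fix a smooth $O(3)$-invariant function $\phi\ge0$, supported in $\{|p|<1/2\}$, whose integral over $\{z=0\}$ is $1$.

\begin{definition}
A surface $M$ is {\bf small} if $\int_M\phi<3/2$, and {\bf big} otherwise.
\end{definition}

\begin{lemma}\label{gap-lemma}
There is an $\eps_0\in(0,1/2)$ with the following property. Suppose that $M$ is a compact surface, and that in the region $\{r<2/3\}$ it has no boundary and satisfies $|H|\le1$ and $|z|\le\eps_0$. Then $\int_M\phi\notin[4/3,5/3]$.
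\end{lemma}

\begin{proof}
Otherwise there are counterexamples $M_i$ with $\eps_0$ replaced by $1/i$. Their areas are bounded near any point where $\phi>0$. By Theorem~\ref{flat-theorem}(1), a subsequence of $\int_{M_i}\phi$ converges to an integer, which is impossible.
\end{proof}

We call a surface {\bf thin} if it satisfies the hypotheses of Lemma~\ref{gap-lemma}. Among thin surfaces, being small is an open and closed condition.

Set $\eps=\eps_0/3$. By Lemma~\ref{height-lemma}(2), every compact expander with boundary in $\{|z|\le\eps r\}\cap\partial B_R$, where $R\ge1$, is thin.

\section{The Main Theorem}

\begin{theorem}\label{main-theorem}
Let $k\ge1$ and $\ell\ge0$ be integers, and let $m=(2\ell+1)k$. Let $C$ be a $G_k$-invariant cone in $\{|z|\le\eps r\}$ whose link consists of three disjoint smooth simple closed curves, each winding once around $Z$. Choose a size (big or small) and a type (1 or 2).
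\begin{enumerate}
\item For every $R\ge1$, the curve $C\cap\partial B_R$ bounds a connected, embedded, $G_k$-invariant expander of genus $m-1$ with that size and type.
\item There is a complete, connected, properly embedded, $G_k$-invariant expander of genus $m-1$, with that size and type, that is smoothly asymptotic to $C$.
\item If $k\ge2$ and $C\cap\{z=0\}$ consists of $k$ lines, then the four expanders given by \textup{(2)} are pairwise non-congruent.
\end{enumerate}
\end{theorem}

Assertion~(1) follows from Theorems~\ref{small-theorem} and~\ref{big-theorem}. Assertions~(2) and~(3) are proved in Sections~\ref{escape-section} and~\ref{ilmanen-section}. From now on, $k$, $\ell$, $m$, and $C$ are fixed.

\section{Degree Theory}\label{degree-section}

Let $\gamma$ be a $G$-invariant metric on $\RR^3$. Consider the space of compact, embedded, $G$-invariant, $\gamma$-minimal surfaces with boundary $\Gamma$, with the topology of smooth multiplicity-one convergence. The next theorem is~\cite[Theorems~6.3 and~7.1]{white-degree}. It builds on~\cite{white-87,white-91}.

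\begin{theorem}\label{degree-theorem}
Each compact, relatively open subset $K$ of that space has an integer $\deg K$, depending only on $(\gamma,\Gamma,K)$, with the following properties.
\begin{enumerate}
\item If no surface in $K$ has a nonzero $G$-equivariant normal Jacobi field vanishing on $\Gamma$, then $\deg K=\sum_{M\in K}(-1)^{i(M)}$, where $i(M)$ is the $G$-equivariant index. In particular, $\deg\varnothing=0$.
\item The degree is additive over disjoint unions of such sets.
\item Let $\gamma_t$ and $\Gamma_t$, $0\le t\le1$, vary continuously in the smooth topology. Suppose $\{(t,M):M\in K_t\}$ is compact and relatively open among the pairs $(t,M)$ with $M$ in the space for $(\gamma_t,\Gamma_t)$. Then $\deg K_t$ is constant.
\end{enumerate}
\end{theorem}

We call a function {\bf 2-convex} if its Hessian has positive trace on every $2$-plane. Such a function is strictly subharmonic on every minimal surface.

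\begin{definition}
A {\bf configuration} is a triple $(W,\gamma,\Gamma)$ such that $\Gamma\subset\partial W$ and $W=\{F\le0\}$ is compact. Here $F$ is a smooth $G$-invariant function that has $0$ as a regular value and is $2$-convex for $\gamma$ near $W$. We let $\Mm(W,\gamma,\Gamma)$ be the set of connected, orientable, embedded, $G$-invariant, $\gamma$-minimal surfaces in $W$ with genus $m-1$ and boundary $\Gamma$.
\end{definition}

For example, $(B_R,h_t,\Gamma)$ is a configuration, because the $h_t$-Hessian of $|p|^2$ is $(2+\frac t2|p|^2)\gamma_0-t\,p\otimes p$.

In any configuration, $\partial W$ is strictly mean convex and $W$ contains no closed minimal surface. Integrating $\Delta_MF$ bounds the area of a minimal surface $M\subset W$ by a constant times the length of $\partial M$. Thus the standard compactness theorem applies (see~\cite[Theorem~3]{white-curvature}, \cite[\S2]{hw}, and~\cite{white-compactness}):

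\begin{theorem}\label{compactness-theorem}
Suppose that configurations $(W_i,\gamma_i,\Gamma_i)$, with their defining functions, converge smoothly to a configuration $(W,\gamma,\Gamma)$. Then every sequence $M_i\in\Mm(W_i,\gamma_i,\Gamma_i)$ has a subsequence that converges smoothly, with multiplicity one, to an element of $\Mm(W,\gamma,\Gamma)$.
\end{theorem}

A minimal surface that lies near $W$ and has boundary in $\partial W$ must lie in $W$, by the maximum principle for $F$. So the openness required in Theorem~\ref{degree-theorem} holds as well, and we obtain:

\begin{corollary}\label{invariance}
Along a path of configurations, the set of surfaces in $\Mm$ that satisfy an open and closed condition has constant degree.
\end{corollary}

\section{Applying the Degree Theory}\label{applying}

Fix $R\ge1$. For $i=1,2$, let $\dsmall i$ and $\dbig i$ be the degrees of the sets of small and of big surfaces of type $i$ in $\Mm(B_R,h_1,C\cap\partial B_R)$.

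We first move to a thin ellipsoid
\[
 N_a=\{z^2\le a^2(1-r^2)\}.
\]
Let $c$ be a simple closed curve in the punctured open unit disk that winds once around the origin and is symmetric in the mirrors of $G$. Let $\bar c$ be its reflection in a line of $Q_k$. Define $\Gamma(c)\subset\partial N_a$ as follows: $\Gamma_0$ is the equator, $\Gamma_+$ is the curve above $c$, and $\Gamma_-$ is the curve below $\bar c$.

We call a smooth function $T(\theta)$ a {\bf profile} if
\[
 T(-\theta)=T(\theta),\qquad T(\pi/k-\theta)=-T(\theta),\qquad |T|\le\tfrac1{10}.
\]
A profile determines the curve $c_T=\{r=\frac45+T(\theta)\}$, and then $\bar c_T=c_{-T}$.

\begin{lemma}\label{reduction-lemma}
If $a\le\eps_0$ and $T$ is a profile, then the four degrees for $(N_a,\gamma_0,\Gamma(c_T))$ are equal to the four degrees for $(B_R,h_1,C\cap\partial B_R)$.
\end{lemma}

\begin{proof}
As in~\cite{hmw}, project the boundary radially to the cylinder $\{r=1\}$ and apply curve shortening flow there. The curves remain disjoint and symmetric, and they remain in $\{|z|\le\eps\}$. By Grayson's theorem~\cite{grayson} their curvatures tend to $0$, so they eventually become graphs over $\theta$. Linear interpolation then takes them to horizontal circles. Thus we can deform the boundary, within $\{|z|\le\eps r\}\cap\partial B_R$, to circles at heights $0$ and $\pm\eps/2$.

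Keeping those heights, decrease $R$ to $1$ and deform $h_1$ to $h_0=\gamma_0$. Next, compress the ball and the circles vertically until the ball is $N_a$. Finally, move the projection of $\Gamma_+$ radially to $c_T$.

By Lemma~\ref{height-lemma}, all the surfaces along this path are thin. So Corollary~\ref{invariance} applies.
\end{proof}

Choose $J$ so that $n:=(2J+1)k>2m$. In particular, $J>\ell$. From now on, let
\[
 T_0=\tfrac1{10}\cos n\theta,\qquad c=c_{T_0}.
\]
The curves $c$ and $\bar c$ enclose $2n$ lenses. These contain the points $w_j$ with polar coordinates $(\frac45,j\pi/n)$. If $j$ is even, $w_j$ is inside $c$ and outside $\bar c$. If $j$ is odd, the reverse holds.

Let the {\bf hole} $H_j$ be the closed solid vertical cylinder of radius $\delta$ whose axis passes through $w_j$. Every hole is the image under $G$ of one of $H_0,\dots,H_J$.

The next two propositions hold if $\delta$ is sufficiently small and $a$ is then chosen sufficiently small. They are proved in Sections~\ref{hole-section} and~\ref{untwist-section}.

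\begin{proposition}\label{hole-proposition}
Every small surface in $\Mm(N_a,\gamma_0,\Gamma(c))$ misses at least one of $H_0,\dots,H_J$.
\end{proposition}

Let $K$ be the set of small surfaces of type 1 in $\Mm(N_a,\gamma_0,\Gamma(c))$. For a nonempty set $S\subset\{0,\dots,J\}$, let $K_S$ be the set of $M\in K$ that miss $H_j$ for every $j\in S$. List $S$ in increasing order, and call a maximal run of terms of equal parity a {\bf block}.

\begin{proposition}\label{count-proposition}
The set $K_S$ is open and closed in $K$. Its degree is $1$ if $\min S$ is even and $S$ has exactly $\ell+1$ blocks. Otherwise its degree is $0$.
\end{proposition}

\begin{theorem}\label{small-theorem}
$\dsmall1=\dsmall2=(-1)^\ell$.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction-lemma}, $\dsmall1=\deg K$. By Proposition~\ref{hole-proposition}, $K$ is the union of the sets $K_{\{j\}}$. Since the degree is additive,
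\[
 \deg K=\sum_{S\ne\varnothing}(-1)^{|S|-1}\deg K_S={\sum_S}'(-1)^{|S|-1}.
\]
The last sum is over those $S$ that have even minimum and exactly $\ell+1$ blocks $S_0<\dots<S_\ell$.

The elements of $S_i$ are at least $i$ and have the same parity as $i$. If $S\ne\{0,\dots,\ell\}$, let $i$ be the least index with $S_i\ne\{i\}$. Remove $i$ from $S_i$ if it is present, and insert it if it is not. This is an involution that changes $|S|$ by one. So all the terms cancel except the one for $S=\{0,\dots,\ell\}$, which is $(-1)^\ell$.

Reflection in $\{z=0\}$ commutes with $G$, maps $\Gamma(c_T)$ to $\Gamma(c_{-T})$, and interchanges the types. Hence $\dsmall2=\dsmall1$, by Lemma~\ref{reduction-lemma}.
\end{proof}

\section{Wavy Boundaries: Finding a Hole}\label{hole-section}

\begin{proof}[Proof of Proposition~\ref{hole-proposition}]
Let $M\in\Mm(N_a,\gamma_0,\Gamma(c))$ be small. Then $M$ meets $Z$. Otherwise Stokes' theorem would give $\int_{\partial M}d\theta=0$, whereas that integral is an odd multiple of $2\pi$. So for any sequence of such surfaces with $a\to0$, the multiplicity in Theorem~\ref{flat-theorem}(1), applied in $\{r<2/3\}$, is $1$. Thus, if $a$ is small, $M\cap\{r\le1/2\}$ is a graph over the disk of radius $1/2$.

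Let $M_0=M\cap\{r\ge1/2\}$. Then $\chi(M_0)=\chi(M)-1=-2m$. The function $\theta$ has nonzero derivative along each of the four boundary curves of $M_0$. At a critical point of $\theta|M_0$ with value $\theta_0$, the function $r\sin(\theta-\theta_0)$ is harmonic on $M$ and is not identically zero. So the critical point is isolated, and $\nabla\theta$ has negative index there. By the Poincar\'e--Hopf theorem, there are at most $2m$ critical points.

Since $n>2m$, one of the $n$ disjoint wedges
\[
 \Xi=\{(j-\tfrac12)\pi/n<\theta<(j+\tfrac32)\pi/n\},\qquad j\text{ even},
\]
contains no critical point. For that wedge, $M_0\cap\Xi$ is the product of an interval and a slice $M_0\cap\{\theta=\theta_0\}$.

The slice is an embedded $1$-manifold in a convex planar region, and it has four endpoints on the boundary of that region. In cyclic order, they lie on $\{r=1/2\}$, $\Gamma_+$, $\Gamma_0$, and $\Gamma_-$. Since its two arcs are disjoint, the arc that starts on $\{r=1/2\}$ ends on $\Gamma_+$ or on $\Gamma_-$.

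Suppose it ends on $\Gamma_+$. Let $M'$ be the component of $M\cap\Xi$ that contains it, and let $M''$ be the rest of $M\cap\Xi$. Within $\Xi$:
\begin{itemize}
\item $M'$ has no boundary over the region outside $c$, and it misses $\{r>1\}$;
\item $M''$ has no boundary over the region inside $\bar c$, and it misses $\{r<1/2\}$.
\end{itemize}
Both regions are connected, and both contain the base of $H_{j+1}$ if $\delta$ is small. By Corollary~\ref{hole-corollary}, $M'$ and $M''$ both miss $H_{j+1}$ if $a$ is small.

If the arc ends on $\Gamma_-$, the same argument shows that $M$ misses $H_j$. In either case the proposition follows from the $G$-invariance of $M$.
\end{proof}

\section{Wavy Boundaries: Untwisting}\label{untwist-section}

In this section we prove Proposition~\ref{count-proposition}. There are only finitely many sets $S$, so we may fix one. Let its blocks be $S_0<\dots<S_q$, and set
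\[
 \sigma=(-1)^{\min S},\qquad m'=(2q+1)k.
\]
We will deform the configuration until a single surface remains. That surface will have genus $m'-1$, and it will have type 1 if and only if $\sigma=1$. Throughout the deformation, the surfaces lie in $N_a$, and in the region $\{r<2/3\}$ they have no boundary and the metric is Euclidean. Hence they are thin.

\subsection*{Step 1: Merging the holes}
For $j\in S_i$ and $0\le t\le1$, let
\[
 \theta_j(t)=(1-t)\,j\pi/n+t\,i\pi/m'.
\]
These angles lie in $[0,\pi/(2k))$, and angles from different blocks never coincide. So, for each $t$, the profiles $T$ that satisfy
\[
 (-1)^jT(\theta_j(t))>0\quad\text{for all }j\in S
\]
form a nonempty convex set. A profile that works for one $t$ also works for nearby $t$. A partition of unity therefore gives a path $T_t$ of such profiles from $T_0$ to $T_1=\frac\sigma{10}\cos m'\theta$.

We move the boundary through the curves $\Gamma(c_{T_t})$, and we move the axis of $H_j$ through the points $(\frac45,\theta_j(t))$. At the end, the holes and their images under $G$ are the $2m'$ cylinders over the points $(\frac45,i\pi/m')$, $i\in\ZZ$.

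Next we keep the holes fixed and straighten the crossings. Let $\Theta$ be a smooth function such that $\Theta(s)-s$ is odd and $(\pi/m')$-periodic, $\Theta'=0$ where $|\cos m's|\le1/2$, and $\Theta'>0$ elsewhere. The curves
\[
 s\mapsto(r,\theta)=\bigl(\tfrac45+\tfrac\sigma{10}\cos m's,\ (1-t)s+t\Theta(s)\bigr),\qquad 0\le t\le1,
\]
form an isotopy from $c_{T_1}$ to a curve $c^*$. Let $I=(\frac34,\frac{17}{20})$. In the annulus $\{r\in I\}$, both $c^*$ and $\bar c^*$ consist of the $2m'$ radial segments on which $\cos m'\theta=0$. Write $\Gamma^*=\Gamma(c^*)$.

During both moves, the axes of the holes avoid the boundary. Choose $\delta$ so that they stay at distance at least $3\delta$ from its projection. By Corollary~\ref{hole-corollary}, if $a$ is small, then a surface that misses a hole also misses the coaxial cylinder of radius $2\delta$. So missing the holes is an open and closed condition along the whole path.

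In particular, $K_S$ is open and closed in $K$. Moreover, $\deg K_S$ is the degree of the set of small surfaces of type 1 in $\Mm(N_a,\gamma_0,\Gamma^*)$ that miss all $2m'$ holes.

\subsection*{Step 2: Cutting out the holes}
Let $A(r)=\exp\bigl(-1/((r-\frac34)(\frac{17}{20}-r))\bigr)$ for $r\in I$, and let $A(r)=0$ otherwise. Set
\[
 \psi=A(r)\cos^2m'\theta,\qquad F=z^2+\psi-a^2(1-r^2),\qquad W=\{F\le0\}\subset N_a .
\]
As $a\to0$, the domain $W$ shrinks to
\[
 X=\{z=0,\ \psi=0,\ r\le1\},
\]
which consists of a disk and an annulus joined by $2m'$ radial segments.

If $a$ is small, the equation $A(r)=a^2(1-r^2)$ has exactly two roots in $I$. They are simple and close to the endpoints of $I$. It follows that $0$ is a regular value of $F$. It also follows that the projection $\Omega$ of $W$ is the unit disk with $2m'$ open topological disks removed, one from each component of $\{\psi>0\}$. We call these the {\bf gaps}. Since $\psi=0$ on $\Gamma^*$, we have $\Gamma^*\subset\partial W$.

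We claim that $F$ is $2$-convex on a neighborhood $V$ of $X$ that does not depend on $a$. We have
\[
 \Delta\psi=\Bigl(A''+\frac{A'}r-\frac{2m'^2A}{r^2}\Bigr)\cos^2m'\theta+\frac{2m'^2A}{r^2}\sin^2m'\theta .
\]
The first coefficient is positive at points of $I$ near its endpoints. On the rest of $I$, the second term dominates near the radial segments. So $\Delta\psi\ge0$ near $X$. Also $D^2\psi\ge0$ on $X$, where $\psi$ is minimal, and so $D^2\psi\ge-\gamma_0$ near $X$. Hence, near $X$, any two eigenvalues of $D^2(z^2+\psi)$ have nonnegative sum. The term $a^2r^2$ adds a positive trace on every $2$-plane. This proves the claim.

Choose $b>0$ so that, for small $a$, the set $N_a\cap\{\psi<b\}$ lies in $V$. Each component of $\{\psi>0\}$ contains a hole and no point of $\Gamma^*$. So by Corollary~\ref{hole-corollary}, if $a$ is small, a surface in $\Mm(N_a,\gamma_0,\Gamma^*)$ that misses the holes also misses $\{\psi\ge b\}$. It then lies in $V$, and hence in $W$ by the maximum principle for $F$. Conversely, $W$ misses the holes if $a$ is small.

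Therefore $\deg K_S$ is the degree of the set of small surfaces of type 1 in $\Mm(W,\gamma_0,\Gamma^*)$.

\subsection*{Step 3: A twisted ribbon}
Let $\alpha(r)$ be a smooth nondecreasing function that equals $0$ for $r\le0.79$ and $\pi$ for $r\ge0.81$. Let $\Sigma$ be the zero set of
\[
 u=z\cos\alpha(r)+\sigma\cos m'\theta\,\sin\alpha(r).
\]
Then $\Sigma$ is $G_{m'}$-invariant and contains $X$. Since $Du\ne0$ on $X$, it is a smooth orientable surface near $X$. Outside the region $\{0.79<r<0.81\}$, it coincides with $\{z=0\}$.

Use $\xi=\cos m'\theta$ as a coordinate near each radial segment. For small $a$, the part of $W$ with $0.78\le r\le0.82$ consists of $2m'$ tubes
\[
 z^2+A(r)\xi^2\le a^2(1-r^2).
\]
The surface $\Sigma$ meets each elliptical cross section in a diameter, and that diameter turns through the angle $\pi$ along the tube. So $\Sigma\cap W$ consists of a flat disk and a flat annulus joined by $2m'$ half-twisted bands.

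In each band, the edge in $\{z\ge0\}$ runs from the inner rim of a gap with $\sigma\xi<0$ to the outer rim of a gap with $\sigma\xi>0$. Therefore $\Gamma':=\partial(\Sigma\cap W)$ has three components:
\begin{itemize}
\item the equator $\Gamma'_0$;
\item a curve $\Gamma'_+\subset\{z\ge0\}$ that passes outside the gaps with $\sigma\xi>0$ and inside the others;
\item the image $\Gamma'_-$ of $\Gamma'_+$ under a half-turn in $G$.
\end{itemize}
Since $\chi(\Sigma\cap W)=1-2m'$, the genus of $\Sigma\cap W$ is $m'-1$. The surface is small, because it is a flat disk in $\{r<2/3\}$. It meets $\{y=0\}$ in three horizontal segments. The segment that ends at $p_0$ begins on the outer rim of the gap at $\theta=0$. So $\Sigma\cap W$ has type 1 if $\sigma=1$ and type 2 if $\sigma=-1$.

The curve $c^*$ passes the gaps on the same sides as $\Gamma'_+$ does. Push $\Gamma'_+$ slightly, and symmetrically, into $\partial W\cap\{z>0\}$, which projects diffeomorphically onto the interior of $\Omega$. Between two consecutive mirrors of $G_{m'}$, the set $\Omega\cap\{r\ge2/3\}$ is a topological disk. There the two curves project to arcs that join the same two segments of the mirrors, so they are isotopic. Extending the isotopy by symmetry deforms $\Gamma^*$ to $\Gamma'$ through $G$-invariant boundaries in $\partial W\cap\{r>2/3\}$.

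By Corollary~\ref{invariance}, we may therefore replace $\Gamma^*$ by $\Gamma'$.

\subsection*{Step 4: Changing the metric}
Near $X$, let $\tau$ be the signed distance to $\Sigma$, and let $\Pi$ be the nearest point projection to $\Sigma$. Define the product metric
\[
 \gamma_1=\Pi^*(\gamma_0|\Sigma)+d\tau^2 .
\]
It is $G$-invariant, and it agrees with $\gamma_0$ near $X\setminus\{0.78<r<0.82\}$. Using a cutoff function, extend it to a $G$-invariant metric on $\RR^3$ that is Euclidean on $\{r<2/3\}$. Let $\gamma_t=(1-t)\gamma_0+t\gamma_1$. These metrics do not depend on $a$.

Each point of $X\cap\{0.78\le r\le0.82\}$ is a critical point of $z^2+\psi$. So the Hessian there is $2\,dz^2+2A\,d\xi^2$ for every metric. This form is positive semidefinite of rank two, so it has positive trace on every $2$-plane, again for every metric. Near the rest of $X$ we have $\gamma_t=\gamma_0$, and Step~2 applies. By compactness, if $a$ is small, then $F$ is $2$-convex near $W$ for all the $\gamma_t$. Thus $(W,\gamma_t,\Gamma')$ is a path of configurations.

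For the metric $\gamma_1$, the Hessian of $\tau$ vanishes on $W$. So $\tau$ is harmonic on every $\gamma_1$-minimal surface in $W$. Since $\tau=0$ on $\Gamma'$, the only such surface with boundary $\Gamma'$ is $\Sigma\cap W$. It is totally geodesic and its Jacobi operator is the Laplacian, so it is strictly stable.

By Theorem~\ref{degree-theorem}(1), $\deg K_S=1$ if $\Sigma\cap W$ has genus $m-1$ and type 1, that is, if $q=\ell$ and $\sigma=1$. Otherwise $\deg K_S=0$. This proves Proposition~\ref{count-proposition}.\qed

\section{Big Surfaces}\label{big-section}

\begin{theorem}\label{big-theorem}
$\dbig1=\dbig2=-(-1)^\ell$.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction-lemma}, $\dbig i+\dsmall i$ is the degree of the set of all surfaces of type $i$ in $\Mm(N_a,\gamma_0,\Gamma(c))$, where now $c$ is the circle $\{r=4/5\}$. Increase $a$ to $3$, and shrink $c$ to the circle $\{r=1/2\}$. This does not change the degree.

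We finish with Hildebrandt's cone argument~\cite{hildebrandt}. The upper boundary circle is now at height $3\sqrt3/2>5/2$, so the function $r^2-(z-2)^2$ is negative on all three circles. That function is subharmonic on minimal surfaces. Hence any minimal surface with this boundary misses the plane $\{z=2\}$, and so it is disconnected.

Thus $\Mm$ is empty and $\dbig i+\dsmall i=0$. Now apply Theorem~\ref{small-theorem}.
\end{proof}

All four degrees are nonzero, so Theorem~\ref{main-theorem}(1) is proved.

\section{Passing to Complete Expanders}\label{escape-section}

In this section, $M$ denotes a compact expander in $B_R$ with $\partial M=C\cap\partial B_R$. Constants depend on $C$, but not on $R$ or $M$.

Let $d$ be the signed distance to $C$. On a conical neighborhood of $C\setminus\{0\}$, it is smooth and homogeneous of degree one. Let
\[
 v=d+\bigl(1-|p|^2/R^2\bigr)\Delta d,
\]
where $\Delta$ is the Laplacian of $\RR^3$.

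\begin{lemma}\label{barrier-lemma}
Every point of $M$ is within distance $2$ of $C$. Furthermore, there are constants $\rho_0$ and $\Lambda$ such that $|v|\le\Lambda|p|^{-2}$ on $M\setminus B_{\rho_0}$.
\end{lemma}

\begin{proof}
Let $q\in M$. The function $|p-q|^2+4t$ solves the heat equation on the flow $t^{1/2}M$, $0<t\le1$. The boundary of that flow lies in $C$, and the flow converges to the vertex as $t\to0$. So the function is at least $\dist(q,C)^2$ everywhere on the flow. At $(q,1)$ its value is $4$. This proves the first assertion.

Let $\rho_0$ be large, let $\Lambda=3\rho_0^2$, and let $w=\pm v-\Lambda|p|^{-2}$. Then $w\le0$ on $\partial M$ and on $M\cap\partial B_{\rho_0}$. Suppose that $w$ has a positive maximum on $M\setminus B_{\rho_0}$.

At the maximum point, $Dw$ is normal to $M$. So a unit normal is $\nu=Dd+O(|p|^{-2}+\Lambda|p|^{-3})$. Since $D^2d(Dd,\cdot)=0$, it follows that
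\[
 \tr_MD^2v=\Delta d+O(|p|^{-3}+\Lambda|p|^{-4}).
\]
By homogeneity, $\frac12(p\cdot Dv-v)=-\Delta d$. Hence~\eqref{drift} gives
\[
 \Ll w-\tfrac12w=\tfrac32\Lambda|p|^{-2}+O(|p|^{-3}+\Lambda|p|^{-4}).
\]
The implied constants do not depend on $\rho_0$, so the right side is positive if $\rho_0$ is large. That is impossible at a positive maximum.
\end{proof}

For $p$ near $C$, let $\Psi(p)$ be the point of $C$ that has norm $|p|$ and lies on the ray through the nearest point of $C$ to $p$.

\begin{proposition}\label{graph-proposition}
For each sufficiently small $\eta>0$, there is a $\rho$ with the following properties.
\begin{enumerate}
\item On $M\setminus B_\rho$, the angle between $Dd$ and the normal line of $M$ is less than $\eta$.
\item $\Psi$ maps $M\setminus B_\rho$ diffeomorphically onto $C\cap B_R\setminus B_\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $\rho$, (1) implies (2). Indeed, on $M$, the derivative $D\Psi$ differs from orthogonal projection onto $(Dd)^\perp$ by $O(1/|p|)$. So (1) makes $\Psi$ a proper local diffeomorphism, and hence a covering map. It has one sheet, because it preserves $|p|$ and is the identity on $\partial M$.

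Suppose that no $\rho$ satisfies (1). Then there are surfaces $M_i$, with radii $R_i$, and points $p_i\in M_i$ at which the angle is at least $\eta$, such that $\lambda_i:=|p_i|\to\infty$. We may take $p_i$ to be such a point of $M_i$ with greatest norm. Pass to a subsequence so that
\[
 p_i/\lambda_i\to e,\qquad Dd(p_i)\to\nu_0,\qquad \lambda_i(R_i-\lambda_i)\to\beta\in[0,\infty].
\]
Since $p\cdot Dd=d$ is bounded on $M_i$, the vector $e$ lies in the plane $P=\nu_0^\perp$.

The surfaces $M_i'=\lambda_i(M_i-p_i)$ have locally uniformly bounded mean curvature. The functions $x\mapsto\lambda_iv(p_i+x/\lambda_i)$ converge locally uniformly to $x\mapsto\nu_0\cdot x$. By Lemma~\ref{barrier-lemma}, their values on bounded parts of $M_i'$ tend to $0$. So all limit points of the $M_i'$ lie in $P$.

If $\beta<\infty$, then $\partial M_i'$ converges smoothly, with multiplicity one, to the line $P\cap\{x\cdot e=\beta\}$. Also, the limit points lie in $\{x\cdot e\le\beta\}$. So Theorem~\ref{flat-theorem}(2) applies.

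If $\beta=\infty$, then $\partial M_i'$ leaves every compact set. By the choice of $p_i$, assertions (1) and (2) hold for $M_i$ with $\rho=\lambda_i$. So, on compact subsets of $\{x\cdot e>0\}$, the surface $M_i'$ is a single graph over $P$ with small slope. Thus Theorem~\ref{flat-theorem}(1) applies in the unit ball, with $\mu=1$.

In both cases, the tangent plane to $M_i'$ at the origin converges to $P$. This contradicts the choice of $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}\textup{(2)}]
Let $R_i\to\infty$, and let $M_i\subset B_{R_i}$ be expanders of the chosen size and type, as given by Theorem~\ref{main-theorem}(1). Fix a small $\eta$, and let $\rho$ be as in Proposition~\ref{graph-proposition}. Outside $B_\rho$, the $M_i$ are graphs over $C$ with bounded height and slope. By elliptic estimates, a subsequence converges smoothly on compact subsets of $\RR^3\setminus B_\rho$.

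The function $|p|$ has no critical points on $M_i\setminus B_\rho$. So for $\rho<\rho'<R_i$, its gradient flow gives an equivariant diffeomorphism between $M_i\cap B_{\rho'}$ and $M_i$. Hence $M_i\cap B_{\rho'}$ is connected, has genus $m-1$, and has the chosen type. By Theorem~\ref{compactness-theorem}, a further subsequence converges smoothly in $B_{\rho'}$ too.

The limit $E$ is a connected, properly embedded, $G$-invariant expander of genus $m-1$ and of the chosen type. By Lemma~\ref{gap-lemma}, it has the chosen size.

Outside a ball, $E$ is a graph over $C$ with bounded height, and its slope tends to $0$ at infinity. So near each point of $C\setminus\{0\}$, the flow $t^{1/2}E$ is graphical with small gradient for small $t>0$, and it has $C$ as its smooth initial data. Parabolic regularity shows that $t^{1/2}E\to C$ smoothly away from the origin as $t\to0$; see~\cite[Proposition~3.3]{bw}. That is, $E$ is smoothly asymptotic to $C$.
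\end{proof}

\section{Non-congruence and Ilmanen's Conjecture}\label{ilmanen-section}

\begin{proof}[Proof of Theorem~\ref{main-theorem}\textup{(3)}]
We argue much as in~\cite{hmw}. Suppose that two of the expanders satisfy $E_2=LE_1+b$, where $L\in O(3)$ and $b\in\RR^3$. Both $LE_1$ and $LE_1+b$ are expanders, so $b$ is everywhere tangent to $LE_1$. Hence $E_2=LE_1$ and $LC=C$. It suffices to show that $L\in G$, since then $E_2=E_1$.

The middle curve $\Gamma_0$ of the link is the only one that separates the other two, so $L$ preserves it. The two components of its complement in the sphere have centers of mass on $Z$, because $k\ge2$. These centers are nonzero, because $\Gamma_0$ lies near the equator. So $L$ preserves $Z$ and the plane $\{z=0\}$.

Each half-turn about a line of $Q_k$ reverses the orientation of $\Gamma_0$, and so it fixes two points of $\Gamma_0$. Hence $\Gamma_0$ contains all $2k$ unit vectors in $Q_k$, and $C\cap\{z=0\}=Q_k$. Thus $L$ preserves $Q_k$ as well as $Z$. Therefore either $L\in G$, or $L$ is an element of $G$ composed with reflection in $\{z=0\}$.

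In the second case, that reflection would be an involution of the circle $\Gamma_0$ with exactly $2k\ge4$ fixed points. No such involution exists.
\end{proof}

This completes the proofs of Theorems~\ref{main-theorem} and~\ref{intro-theorem}.

By~\cite{hmw-shrinkers}, for every large $k$ there is a shrinker $M_k$ of genus $2k-2$ whose asymptotic cone $C_k$ satisfies the hypotheses of Theorem~\ref{intro-theorem}. Let $E$ be any of the expanders given by that theorem. Consider the flow that equals $|t|^{1/2}M_k$ for $t<0$, equals $C_k$ at $t=0$, and equals $t^{1/2}E$ for $t>0$. It is smooth except at the spacetime origin. There its genus changes from $2k-2$ to $m-1$, and $m$ can be any odd multiple of $k$. Taking $m\ge3k$ gives the counterexamples of~\cite{hmw} to Ilmanen's conjecture.

\end{document}
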